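# Decay rates and amplitudes of Hanle EIT/EIA transients for arbitrary angular momenta.

Claude

*Autonomous unpublished manuscript*

## Abstract

The transient that follows the sudden application of a magnetic field to a driven degenerate two-level atom is studied analytically for arbitrary dipole transitions, closed or open. For Zeeman shifts small compared with the natural width, the slowest relaxation rate of the full Bloch equations is determined, within constant factors, at all intensities and detunings. It obeys one of two laws, selected by the number of dark states and by the presence of losses. Deep in the Zeno regime, the rate and amplitude of the slow absorption transient are obtained with errors uniform in intensity and detuning. Among the closed transitions in the usual Hanle geometry, only $F=1\rightarrow F_e=0$ shows this transient at leading order. It is absent for $F\rightarrow F$, and suppressed at least as the power $4F-4$ of the field for $F\rightarrow F-1$. Losses restore it whenever a dark state exists. For integer $F$, the limiting rates of the closed transitions without Zeno slowing are given in closed form.

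## I. Introduction.

Coherence between ground state sublevels can reduce or enhance the absorption of resonant light. The two effects are known as electromagnetically induced transparency (EIT) [1] and absorption (EIA) [2]. In a degenerate two-level system both can be produced by a single optical field, and they then appear as Hanle resonances around zero magnetic field.

The stationary properties of these systems are well understood. The dark states were classified by Smirnov *et al.* [3]. The zero-field steady state is known for all angular momenta [4,5], as is the adiabatic response of the dark states to a slowly varying polarization [6]. Their destabilization by a magnetic field was analyzed by Berkeland and Boshier [7]. More recently, Nuñez Barreto *et al.* [8] observed the resulting maximum of the stationary fluorescence as a function of intensity, and located it analytically in a four-level model.

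Less is known about the temporal evolution. Renzoni and coworkers [9] analyzed the slow depletion of the dark state in open systems and the line narrowing it causes. Valente, Failache and Lezama [10] compared EIT and EIA transients in Rb vapor. From the numerical eigenvalues of the closed transitions $1\rightarrow0$ and $1\rightarrow2$, they found that intense light shortens the EIA transient but leaves a long tail in the EIT transient. They attributed the tail to the Zeno effect and suggested that the behavior is set by the EIT or EIA character of the transition. They later obtained analytical transients for $\Lambda$ and $N$ systems below saturation [11].

At zero magnetic field, the relaxation of degenerate atoms has also been studied through their fluorescence spectra [4,12]. General strong-coupling theorems [13,14] give the limiting Zeno dynamics on fixed time intervals. These results do not give the relaxation rate across the passage from Larmor precession to Zeno freezing and saturation.

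Here we determine that rate for arbitrary angular momenta, and we find which slow modes appear in the absorption. The next section states the model and the results. Section three contains the proofs and a discussion, and section four the conclusions.

## II. Model and results.

We use the model of Ref. [10], with a branching ratio added. The ground and excited levels have angular momenta $F>0$ and $F_e$ and projectors $P_g$ and $P_e$. The total number of sublevels is $N$. The lowering dipole components $A_q$ ($q=0,\pm1$) are normalized by $\sum_qA_q^\dagger A_q=P_e$. For a unit polarization vector $\hat e$, let $D=\sum_qe_qA_q^\dagger$ and $V=\Omega D/2$. With $\hbar=1$,

$$\dot\sigma=\mathcal L\sigma-\gamma(\sigma-\sigma_0),\qquad \mathcal L\sigma=-i(K\sigma-\sigma K^\dagger)+b\Gamma\mathcal J\sigma, \tag{1}$$

$$K=\delta P_e+V+V^\dagger+\omega Z,\qquad \mathcal J\sigma=\sum_qA_q\sigma A_q^\dagger .$$

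Here $\delta=\Delta-i\Gamma/2$ contains the detuning and the natural width, and $\omega\neq0$ is the ground state Larmor frequency. The operator $Z=(P_g+\beta P_e)F_n$ involves the angular momentum $F_n$ along the magnetic field and the ratio $\beta$ of gyromagnetic factors. The branching ratio satisfies $0<b\le1$, with $b=1$ for a closed transition. Atoms are renewed at the transit rate $\gamma>0$ in the state $\sigma_0=P_g/(2F+1)$.

The photon absorption rate is

$$w[\sigma]=-i\,\mathrm{Tr}(V\sigma_{ge}-\sigma_{eg}V^\dagger)=\mathrm{Tr}\,P_e(\mathcal L+\Gamma)\sigma. \tag{2}$$

The polarization may be linear or elliptical, but not circular. The dark subspace $\ker D$ then has dimension $d=2$ for $F\rightarrow F-1$, $d=1$ for $F\rightarrow F$ with integer $F$, and $d=0$ otherwise [3,7].

Throughout, $c$, $C$ and the constants in $O(\cdot)$ may depend on $F$, $F_e$, $b$, $\beta$ and the geometry. Unless stated otherwise, they do not depend on $\Omega$, $\Delta$, $\omega$, $\Gamma$ or $\gamma$. We write $x\asymp y$ for $cy\le x\le Cy$ with $c>0$.

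### A. Slowest relaxation rate.

Let $\eta$ be the smallest value of $-\mathrm{Re}\,\lambda$ among the nonzero eigenvalues $\lambda$ of $\mathcal L$. The corresponding mode of Eq. (1) decays at the rate $\gamma+\eta$. With $S=|\delta|+\Omega$, define the pumping rate and the Zeno rate

$$p=\frac{\Gamma\Omega^2}{S^2},\qquad p_Z=\Gamma\left(\frac{\Omega}{|\omega|}+\frac S\Omega\right)^{-2}.$$

**Result 1.** Suppose that no dark state is an eigenstate of $F_n$. There is a constant $\epsilon_0>0$ such that, for $|\omega|\le\epsilon_0\Gamma$ and all $\Omega>0$ and $\Delta$,

$$\eta\asymp\begin{cases}p_Z\asymp\dfrac{\Gamma\omega^2\Omega^2}{\Omega^4+\omega^2|\delta|^2}&\text{if } d=2,\text{ or if } d=1\text{ and } b<1,\\[2ex] p&\text{otherwise.}\end{cases} \tag{3}$$

The first law has a maximum at $\Omega^2=|\omega\delta|$, which fixes the scale of the critical intensity found numerically in Ref. [10]. The second law increases and saturates.

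We call *Hanle geometry* the case of linear polarization perpendicular to the magnetic field. There the hypothesis holds for every transition except $1\rightarrow0$, and we show that Eq. (3) holds for that transition too.

### B. Slow part of the absorption.

Take the Hanle geometry, with the quantization axis along the polarization and the field along $x$. The dark sublevels are $m=0$ for $d=1$ and $m=\pm F$ for $d=2$. The probabilities $\pi_{mm'}$ that $\mathcal J$ takes the excited sublevel $m$ to the ground sublevel $m'$ are:

| $F_e$ | $\pi_{m,m\pm1}$ | $\pi_{mm}$ |
|---|---|---|
| $F+1$ | $\frac{(F\mp m)(F\mp m+1)}{(2F+1)(2F+2)}$ | $\frac{(F+1)^2-m^2}{(F+1)(2F+1)}$ |
| $F$ | $\frac{(F\mp m)(F\pm m+1)}{2F(F+1)}$ | $\frac{m^2}{F(F+1)}$ |
| $F-1$ | $\frac{(F\pm m)(F\pm m+1)}{2F(2F+1)}$ | $\frac{F^2-m^2}{F(2F+1)}$ |

For $d\geq1$, let $u_m$ be the probability that an atom starting in $m$ ends in a dark state at zero field. It equals 1 on the dark sublevels and solves $u_m=b\sum_{m'}\pi_{mm'}u_{m'}$ elsewhere. Let $u$ be its value on a sublevel adjacent to a dark one, and let $f=\sum_mu_m/(2F+1)$. Finally, put

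$$R=\frac{\Gamma\omega^2}{\Omega^2}\times\begin{cases}2F^2(F+1)^2&(d=1),\\ 2F^2(2F+1)/(2F-1)&(d=2).\end{cases} \tag{4}$$

**Result 2.** Let the atoms be in the zero-field steady state when the field is switched on, and let $\epsilon=|\omega|/p$ be below a suitable constant. Apart from modes with decay rates at least $\gamma+cp$, the signal $w(t)-w(\infty)$ contains only the following terms.

(a) For $d=0$, and for closed transitions with $d=1$, there is no further term.

(b) For open transitions with $d\ge1$, other than $1\rightarrow0$, there is a term $a\,e^{-(\gamma+r)t}$ with

$$r=(1-u)R\,[1+O(\epsilon)],\qquad a=\frac r{1-b}\left[\frac{fr}{\gamma+r}+O(\epsilon)\right]. \tag{5}$$

(c) For $1\rightarrow0$, open or closed, Eq. (5) holds with $u=b/(3-b)$, $f=1/(3-b)$, $R$ replaced by $2R$, and $1-b$ replaced by $1-2b/3$.

(d) For $F\rightarrow F-1$ with $F\ge3/2$, open or closed, there is a term $a'e^{-(\gamma+r')t}$ with

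$$r'=R\,[1+O(\epsilon)],\qquad |a'|\le CR\,\epsilon^{4F-4}. \tag{6}$$

### C. Saturated rates.

**Result 3.** For closed transitions with integer $F$ in the Hanle geometry, at any fixed field and detuning,

$$\lim_{\Omega\to\infty}\eta=\frac{\Gamma}{2(F+1)}\quad(F\rightarrow F+1),\qquad \lim_{\Omega\to\infty}\eta=\frac{\Gamma}{2F(F+1)}\quad(F\rightarrow F). \tag{7}$$

For $F\rightarrow F+1$, the slowest mode that symmetry allows in the absorption has the limiting rate

$$\gamma+\Gamma\,\frac{\min\{4F+1,\;F^2+F+1\}}{(2F+1)(2F+2)}. \tag{8}$$

## III. Theoretical analysis and discussion.

We expand $e^{t\mathcal L}$ in the number of spontaneous emissions [15]. Every term of this expansion is a completely positive map, so discarding terms gives operator lower bounds. Between emissions the atom evolves with the contraction $U(t)=e^{-iKt}$.

To prove Result 1, we first estimate how long an atom waits for an emission. We then show that a bounded number of emissions erases a fixed part of its memory, however fast the coherent evolution may be.

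### A. Evolution between emissions.

Let $E_j$ be the eigenvalues of $K$, and order the widths $\kappa_j=-2\,\mathrm{Im}E_j$ increasingly. A normalized eigenvector $\phi=\phi_g+\phi_e$ satisfies $\kappa=\Gamma\|\phi_e\|^2$ and

$$(E-\omega Z)\phi_g=V^\dagger\phi_e,\qquad (E-\delta-\omega Z)\phi_e=V\phi_g. \tag{9}$$

*Lower bounds.* Since $|E|\le CS$, these equations give

$$\|(E/\omega-F_n)\phi_g\|\le C\frac\Omega{|\omega|}\|\phi_e\|,\qquad \|D\phi_g\|\le C\frac S\Omega\|\phi_e\|.$$

For $d=0$, $D$ is injective and the second inequality gives $\kappa_1\ge cp$.

For $d\ge1$, the quantity $\|(x-F_n)\psi\|+\|D\psi\|$ does not vanish for any complex $x$ and unit ground vector $\psi$. This is our hypothesis, written as the Hautus observability test [16]. The quantity diverges with $|x|$, so it has a positive minimum. Hence $\kappa_1\ge cp_Z$.

*Weak excitation.* Suppose that $\theta=(\Omega+|\omega|)/|\delta|$ is small. Then $K$ has $2F+1$ eigenvalues near zero, with spectral projector $Q=P_g+O(\theta)$ and $KQ=O(\theta|\delta|)$. The identity $(\delta+\omega Z)P_eQ+VQ=P_eQ\,KQ$ gives

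$$P_eQ=-\frac\Omega{2\delta}\,[D+O(\theta)]. \tag{10}$$

Apply $d\|\psi\|^2/dt=-\Gamma\|P_e\psi\|^2$ in the two invariant subspaces. This yields

$$\|U(t)Q\psi\|\ge e^{-Cpt}\|Q\psi\|,\qquad \|U(t)(1-Q)\|\le Ce^{-\Gamma t/4}. \tag{11}$$

In particular, $2F+1\geq2$ widths are at most $Cp$. The same is trivially true when $\theta$ is not small, since then $p\asymp\Gamma$.

*Upper bound for the dark states.* Let $\zeta=|\omega|S/\Omega^2$. If $\zeta$ exceeds a fixed small constant, then $p_Z\asymp p$, and so $\kappa_d\le Cp_Z$.

For smaller $\zeta$, consider the zero-field operator $K_0$. It vanishes on the dark subspace. In the singular vectors of $D$, its restriction $K_0'$ to the orthogonal complement consists of scalar blocks $\delta$ and of $2\times2$ blocks with

$$\begin{pmatrix}0&v\\v&\delta\end{pmatrix}^{-1}=\begin{pmatrix}-\delta/v^2&1/v\\1/v&0\end{pmatrix},\qquad v\asymp\Omega. \tag{12}$$

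Thus $|\omega|\,\|K_0'^{-1}\|\le C(\zeta+\epsilon_0)$ is small. On the circle $|E|=2\|\omega Z\|$ the resolvent of $K_0$ has norm $1/|E|$, so $K$ has exactly $d$ eigenvalues inside.

For these eigenvalues, the first of Eqs. (9) gives $\|V^\dagger\phi_e\|\le C|\omega|$. The second, projected on $\ker V^\dagger$, bounds the component of $\phi_e$ in that kernel by $C\epsilon_0\|\phi_e\|$. Hence $\|\phi_e\|\le C|\omega|/\Omega$, and again $\kappa_d\le Cp_Z$. Altogether,

$$\kappa_2\le Cp,\qquad \kappa_1\asymp p\ \ (d=0),\qquad \kappa_1\asymp\kappa_d\asymp p_Z\ \ (d\ge1). \tag{13}$$

*Waiting time.* The Cayley–Hamilton theorem, applied to the contraction $U(t)$, gives $\|U(Nt)\|\le(1+e^{-\kappa_1t/2})^N-1$. Therefore, even where $K$ is not diagonalizable,

$$\|U(T_1)\|^2\le\tfrac12\qquad\text{for } T_1=C/\kappa_1. \tag{14}$$

### B. Open transitions, and the upper bound for closed ones.

Let $b<1$. By Eq. (14), any state loses a fraction at least $(1-b)/2$ of its population within $T_1$. On the other hand, the eigenvector $\phi_1$ of $K$ keeps a population at least $e^{-\kappa_1t}$. Hence $\eta\asymp\kappa_1$, and Eq. (13) proves Result 1 for open transitions.

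The transition $1\rightarrow0$ in the Hanle geometry reduces to this case. Its dark eigenstate of $F_x$ is a sink, and the other three states form an open system with $d=1$ and branching ratio $2b/3$ [9,10]. The sink adds a zero eigenvalue, and its coherences decay at the rates $\kappa_j/2$ of that system. Thus $\eta\asymp p_Z$.

Now let $b=1$. We use the trace of the map $e^{t\mathcal L}$, whose relation to the non-Hermitian evolution was exploited by Can [17]. A map $\sigma\mapsto M\sigma M^\dagger$ has trace $|\mathrm{Tr}M|^2\ge0$, so

$$\sum_\lambda e^{\lambda t}\ge|\mathrm{Tr}\,U(t)|^2 .$$

Multiply by $se^{-st}$ and integrate over $t>0$. On the right, every term $s/[s+i(E_j-E_k^*)]$ has positive real part, and we keep $j=k=1,2$. On the left, the eigenvalue zero is simple, as shown in Sec. III C. We obtain

$$1+\frac{(N^2-1)s}{s+\eta}\ge\frac{2s}{s+\kappa_2}.$$

The choice $s=3\kappa_2$ gives $\eta\le6N^2\kappa_2$. With Eq. (13), this proves the upper bounds in Eq. (3).

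### C. Lower bound for closed transitions.

We use Doeblin's argument. Suppose that $e^{T\mathcal L}\rho\ge X$ for every state $\rho$, where $X$ is a fixed Hermitian operator with $\mathrm{Tr}X\ge c$. Subtracting $X$ from the images of two states shows that $e^{T\mathcal L}$ contracts the trace norm of traceless Hermitian operators by the factor $1-c$. Then zero is a simple eigenvalue and $\eta\ge c/T$. We construct $X$ in five steps.

*Step 1: products of absorptions and emissions.* Let $\mathcal W$ be the span of the ground level operators $W=(A_{q_k}D)\cdots(A_{q_1}D)P_g$, $k\ge0$. It is spanned by the products with $k\le n$, for some finite $n$. We claim that:

- for $d\le1$, there is a unit ground vector $\chi$ such that $|\chi\rangle\langle\psi|\in\mathcal W$ for every ground vector $\psi$;
- for $d=2$, $\mathcal W$ contains every ground level operator that annihilates the dark states.

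For linear polarization, $A_{\pm1}D$ shift $m$ by one unit. Their matrix elements are nonzero whenever the initial sublevel is not dark and the final one exists. The dark projector, and the projector $P_b$ on the remaining ground sublevels, are polynomials in $A_0D$.

For $d=0$, the $2F$th power of the raising shift is proportional to $|F\rangle\langle-F|$. Multiplying on the right by lowering shifts gives every $|F\rangle\langle m|$. For $d=1$, multiplying $|0\rangle\langle0|$ on the right by shifts gives every $|0\rangle\langle m|$. For $d=2$, $P_b$ and the shifts $P_bA_{\pm1}D$ generate all $|m'\rangle\langle m|$ with $|m|,|m'|<F$, and one more shift reaches $m'=\pm F$.

A noncircular polarization has $\hat e\cdot\hat e\ne0$ and is proportional to a complex rotation of a linear one. This rotation transforms $D$ by a similarity and preserves the span of the $A_q$. Both claims are invariant under it.

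*Step 2: an inequality of Turán type* [18]. Let $h(t)$ solve a linear differential equation of order $\nu$ with constant coefficients. Suppose its characteristic roots obey $|\mathrm{Re}\,\mu_j|\le\alpha/\tau$ and $|\mu_j|\le\Lambda$. Then

$$|h(0)|^2+\frac{|h'(0)|^2}{(\Lambda+1/\tau)^2}\le\frac{C(\nu,\alpha)}\tau\int_\tau^{(2\nu+1)\tau}|h|^2dt. \tag{15}$$

To see this, let $\mathsf T_s$ denote translation by $s$. The operator $\prod_j(1-e^{-\mu_js}\mathsf T_s)$ annihilates $h$. For $\tau\le s\le2\tau$, this expresses $h(t)$ through $h(t+s),\dots,h(t+\nu s)$ with bounded coefficients. Squaring and averaging over $s$ bounds $\max_{[0,\tau]}|h|^2$ by the right side of Eq. (15).

In the time unit $(\Lambda+1/\tau)^{-1}\le\tau$, the differential equation has bounded coefficients. By compactness, its initial data are bounded by a constant times the maximum of $|h|$ over one such unit. This controls $h'(0)$.

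Notice that the bound on $h(0)$ does not involve the oscillation frequencies. This is what makes the final estimates uniform.

*Step 3: atoms starting in the ground level.* Put $\nu=N^2$, $T_0=(n+1)(2\nu+1)/p$ and $U_0=U(T_0)$. Let $\Phi$ be the part of $e^{T_0\mathcal L}$ with $k\le n$ emissions and all waiting times $\tau_j$ in $[1/p,(2\nu+1)/p]$. For unit vectors $\psi$ and $\varphi$,

$$\langle\varphi|\Phi(|\psi\rangle\langle\psi|)|\varphi\rangle=\sum_{k=0}^n\ \sum_{q_1\dots q_k}\Gamma^k\int|h|^2\,d^k\tau,$$

$$h=\langle\varphi|U(T_0-\textstyle\sum_j\tau_j)A_{q_k}U(\tau_k)\cdots A_{q_1}U(\tau_1)|\psi\rangle .$$

Take $\psi$ in the ground level, and fix a small threshold $\theta_0$. Take $\epsilon_0\leq\theta_0/4$.

If $\theta\ge\theta_0$, then $p\asymp\Gamma$ and $\|K\|\le C\Omega$, with constants depending on $\theta_0$. In each $\tau_j$, the exponents of $h$ are differences of eigenvalues of $-iK$. Since $A_qP_g=0$, the mixed derivative at the origin is

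$$\partial_1\cdots\partial_kh(0)=(-i\Omega/2)^k\langle\varphi|U_0W|\psi\rangle .$$

Applying Eq. (15) in each variable gives $\Gamma^k\int|h|^2\ge c|\langle\varphi|U_0W|\psi\rangle|^2$.

If $\theta<\theta_0$, replace every $U$ by $UQ$, and call the result $h_s$. Each factor $A_qUQ$ is $O(\Omega/|\delta|)$ by Eq. (10). Each discarded factor is $O(e^{-\Gamma/4p})=O(\theta\Omega/|\delta|)$ by Eq. (11). Hence $h-h_s=O(\theta|\Omega/\delta|^k)$. The exponents of $h_s$ have real parts $O(p)$, and

$$h_s(0)=(-\Omega/2\delta)^k\,[\langle\varphi|U_0W|\psi\rangle+O(\theta)].$$

Since $\Gamma\Omega^2/|\delta|^2\asymp p$, Eq. (15) now gives $\Gamma^k\int|h|^2\ge c|\langle\varphi|U_0W|\psi\rangle|^2-C\theta^2$. Here the constants are independent of $\theta_0$.

Sum over the products $W$, and use Step 1 with the Cauchy–Schwarz inequality. For any $\xi>0$, we can choose $\theta_0$ and $c_\xi\in(0,1]$ so that every positive ground level operator $\rho$ satisfies

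$$\Phi\rho\ge c_\xi\,[\,U_0|\chi\rangle\langle\chi|U_0^\dagger-\xi\,]\,\mathrm{Tr}\rho\qquad(d\le1), \tag{16}$$

$$\Phi\rho\ge c_\xi\,[\,U_0P_gU_0^\dagger\,\mathrm{Tr}(P_b\rho)-\xi\,\mathrm{Tr}\rho\,]\qquad(d=2). \tag{17}$$

*Step 4: conclusion for $d\le1$.* Let $\rho=|\psi\rangle\langle\psi|$ be any pure state. Consider the histories with one additional, initial emission after a time $\tau_0\in[1/\Gamma,(2\nu+1)/\Gamma]$. Equation (15) in $\tau_0$ gives $e^{T_0\mathcal L}\rho\ge c\,\Phi\mathcal J\rho$. We also have $e^{T_0\mathcal L}\rho\ge\Phi\rho$, and

$$\rho\ge\tfrac12|\psi_g\rangle\langle\psi_g|-|\psi_e\rangle\langle\psi_e| .$$

Put $x=c_\xi\xi\leq1$. Since $\Phi$ does not increase the trace, Eq. (16) yields

$$x\,\Phi\rho+\Phi\mathcal J\rho\ge c_\xi\left(\tfrac x2\|\psi_g\|^2+\|\psi_e\|^2\right)[\,U_0|\chi\rangle\langle\chi|U_0^\dagger-2\xi\,].$$

The left side is positive, so the prefactor may be lowered to $c_\xi x/2$.

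Moreover $\|U_0\chi\|^2\ge c_1$, with $c_1$ independent of $\xi$. This follows from Eq. (11) when $\theta$ is below a fixed constant, and from $\|U_0\chi\|^2\ge e^{-\Gamma T_0}$ otherwise. The choice $\xi=c_1/4N$ gives a Doeblin operator $X$, valid for mixed states by linearity. Hence $\eta\ge cp$.

*Step 5: conclusion for $d=2$.* Here $D$ maps onto the excited level, so

$$\sum_qA_q^\dagger P_bA_q\ge DP_bD^\dagger=DD^\dagger\ge c_2P_e .$$

Just after an emission, the state therefore has weight at least $c_2$ on $P_b$.

Let $T=T_1+T_0\le C/p_Z$. By Eq. (14), a first emission occurs at some time $t\le T_1$ with probability at least $1/2$. Apply Eq. (17) after it, and keep only the emission-free evolution for the remaining time $T_1-t$. The slowest eigenvector of $K$ satisfies $P_g\ge\frac12|\phi_1\rangle\langle\phi_1|-\kappa_1/\Gamma$. It follows that, for every state $\rho$,

$$e^{T\mathcal L}\rho\ge\frac{c_\xi}2\left[\frac{c_2}2e^{-\kappa_1T}|\phi_1\rangle\langle\phi_1|-c_2\frac{\kappa_1}\Gamma-\xi\right].$$

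Now $\kappa_1T\le C$ independently of $\xi$, and $\kappa_1/\Gamma\le Cp_Z/\Gamma\le C\epsilon_0$. For small $\xi$ and $\epsilon_0$, the right side has trace at least $c$. Hence $\eta\ge cp_Z$, which completes the proof of Result 1.

### D. Rates and amplitudes of the slow modes.

*Amplitudes.* Let $\mathcal L_0$ be the zero-field generator. The initial and final states are $\sigma_i=\gamma(\gamma-\mathcal L_0)^{-1}\sigma_0$ and $\gamma(\gamma-\mathcal L)^{-1}\sigma_0$. Consider an eigenvalue $-r$ of $\mathcal L$, with eigenvector $\varrho$ and left eigenfunctional $Y$, normalized by $Y(\varrho)=1$. Its amplitude in the signal is

$$a=w[\varrho]\left[Y(\sigma_i)-\frac\gamma{\gamma+r}Y(\sigma_0)\right]. \tag{18}$$

For the stationary mode of a closed transition, $Y$ is the trace and $a=0$. Part (a) of Result 2 thus follows from Result 1. From now on $d\ge1$.

*Symmetries.* The operator $\mathcal P=(P_g-P_e)e^{-i\pi F_x}$ commutes with $K$, and $\mathcal L$ is covariant under it. Since $\sigma_0$ is invariant, only the *even* operators, those commuting with $\mathcal P$, enter the transient. Each eigenspace of $\mathcal P$ contains at most one dark state $\chi_j$, namely $|0\rangle$ or $(|F\rangle\pm|-F\rangle)/\sqrt2$. In addition, $\mathcal L_0$ conserves the coherence order $m-m'$, while the Zeeman term changes it by one.

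*Separation of the slow modes.* The argument of Sec. III A for $d=0$ applies to $K_0'$. At zero field, an atom outside the dark subspace therefore emits within a time $C/p$ with probability at least $1/2$. By the table, a bounded number of emissions makes it dark, or removes it, with probability at least $c$.

The nondark population is then bounded by $Ce^{-cpt}$. By positivity, bounds of the same form hold for its coherences with the dark states and for the remaining growth of the dark block. Thus

$$\|e^{t\mathcal L_0}-\Pi_0\|\le Ce^{-cpt},$$

where $\Pi_0$ projects on the operators supported in the dark subspace.

The resolvent of $\mathcal L_0$ is consequently $O(1/p)$ for $\mathrm{Re}\,\lambda\ge-cp/2$ and $|\lambda|\ge cp/4$. A Neumann series in the Zeeman term gives a slow spectral projector $\Pi=\Pi_0+O(\epsilon)$. On its complement, $\mathcal L$ has decay rates at least $cp/2$ and an inverse of norm $O(1/p)$. All of this holds analytically for complex $\omega$ in a disk $|\omega|\le\epsilon_1p$.

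*The slow generator.* Let $\phi_j=\chi_j+\phi_j'$, with $\phi_j'\perp\chi_j$, be the eigenvector of $K$ that continues $\chi_j$ in its parity sector. Equation (12) gives $\phi_j'=O(\epsilon)$ and, since $Z\chi_j\perp\chi_j$,

$$K_0'\phi_j'=-\omega Z\chi_j+O(\omega\epsilon).$$

In this sector $P_eK_0'^{-1}=O(1/\Omega)$. Indeed, the only uncoupled excited state, $m=0$ for $F\rightarrow F$, has the opposite parity. Therefore

$$P_e\phi_j=\frac{\omega\,\|F_x\chi_j\|}{v}\,[\,\tilde\chi_j+O(\epsilon)\,],\qquad v^2=\frac{\Omega^2\pi_{mm}}4 .$$

Here $m$ is adjacent to a dark sublevel, and $\tilde\chi_j$ is a unit vector along $DF_x\chi_j$. We have $\|F_x\chi_j\|^2=F(F+1)/2$ for $d=1$, and $\|F_x\chi_j\|^2=F/2$ for $d=2$ and $F\ge3/2$. In both cases $\Gamma\omega^2\|F_x\chi_j\|^2/v^2=R$.

Let $\varrho_j\propto|\phi_j(\omega)\rangle\langle\phi_j(\omega^*)|$ have unit trace. It is an eigenvector of the emission-free part of $\mathcal L$, and taking the trace identifies the eigenvalue. We thus have the exact relation

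$$\mathcal L\varrho_j=-\Gamma\,\mathrm{Tr}(P_e\varrho_j)\,\varrho_j+b\Gamma\mathcal J\varrho_j .$$

Applying $\Pi$, which commutes with $\mathcal L$, gives

$$\mathcal L\,\Pi\varrho_j=R\left[-\Pi\varrho_j+b\,\Pi_0\mathcal J(|\tilde\chi_j\rangle\langle\tilde\chi_j|)+O(\epsilon)\right]. \tag{19}$$

The $\Pi\varrho_j$ form a basis of the even slow modes. The error in Eq. (19) is relative to $R$, and so remains small as $\Omega\to\infty$.

The diagonal part of $|\tilde\chi_j\rangle\langle\tilde\chi_j|$ returns to the dark subspace with probability $u$. Its coherence, of order $\pm2$ for $d=1$ and $\pm(2F-2)$ for $d=2$, is annihilated by $\Pi_0$. In this basis the generator is therefore

$$R\,[\,u-1+O(\epsilon)\,]\quad(d=1),\qquad R\left[\frac u2\begin{pmatrix}1&1\\1&1\end{pmatrix}-\mathbb 1+O(\epsilon)\right]\quad(d=2).$$

Since $u>0$, the two eigenvalues for $d=2$ are distinct. This gives the rates $r$ and $r'$.

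*Parts (b) and (c).* Normalize the mode $r$ of an open transition by $\mathrm{Tr}\varrho=1$. The trace of $\mathcal L\varrho=-r\varrho$ gives $(1-b)\Gamma\,\mathrm{Tr}P_e\varrho=r$. By Eq. (2),

$$w[\varrho]=\frac{r\,(1-r/\Gamma)}{1-b},\qquad r/\Gamma=O(\epsilon^2).$$

Also $Y=\mathrm{Tr}\,\Pi_0+O(\epsilon)$, and $\mathrm{Tr}\,\Pi_0\sigma_i=\mathrm{Tr}\,\Pi_0\sigma_0=f$. Equation (18) now gives Eq. (5).

For $1\rightarrow0$, remove the sink as in Sec. III B. The remaining dark state has $\|F_x\chi_j\|^2=1$, which doubles $R$. Its return probability solves $u=b/3+bu/3$, and $f=(1+u)/3$. This proves (c).

*Part (d).* We first need the estimate, valid for any operator $y$,

$$|w[y]|\le C\,(p\|y\|+\|\mathcal Ly\|). \tag{20}$$

For $\Omega\ge|\delta|$ it follows from Eq. (2). Otherwise, solve

$$(\mathcal Ly)_{eg}=-i\delta y_{eg}-i(Vy_{gg}-y_{ee}V)-i\omega[Z,y_{eg}]$$

for $y_{eg}$, and do likewise for $y_{ge}$. Substitution in Eq. (2) gives

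$$w[y]=\frac\Gamma{|\delta|^2}\mathrm{Tr}(V^\dagger Vy_{gg}-VV^\dagger y_{ee})+O\!\left(\frac{|\omega|\Omega^2}{|\delta|^2}\|y\|+\|\mathcal Ly\|\right),$$

which proves Eq. (20).

We have $\mathcal L\varrho_j=O(R)$, $w[\varrho_j]=O(R)$ and $(1-\Pi)\varrho_j=O(R/p)$. Hence $w[\Pi\varrho_j]=O(R)$. For the mode $r'$, the functions $w[\varrho']/R$, $Y'(\sigma_i)$ and $Y'(\sigma_0)$ are therefore analytic and uniformly bounded in the disk $|\omega|\le\epsilon_1p$.

It remains to find their order of vanishing at $\omega=0$, which can be done at fixed $\Omega$ and $\Delta$. Use the basis $\Pi X_1,\Pi X_2$, where

$$X_1=|F\rangle\langle F|+|-F\rangle\langle-F|,\qquad X_2=|F\rangle\langle-F|+|-F\rangle\langle F| .$$

Their coherence orders are $0$ and $\pm2F$, so connecting them takes at least $2F$ powers of $\omega$. The off-diagonal elements of the slow generator are thus $O(\omega^{2F})$, while its diagonal elements differ by $uR\propto\omega^2$ at leading order. The eigenvectors mix at order $\omega^{2F-2}$.

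The states $\sigma_i$ and $\sigma_0$ have coherence order zero, and $w$ detects only that order. Thus $w[\Pi X_2]$, and the components of $\Pi\sigma_i$ and $\Pi\sigma_0$ along $\Pi X_2$, are $O(\omega^{2F})$. Since $w[\Pi X_1]=O(\omega^2)$, each of the three functions vanishes at least to order $2F-2$.

By the Schwarz lemma, each is bounded by $C\epsilon^{2F-2}$, uniformly in $\Omega$ and $\Delta$. Equation (18) gives Eq. (6) and completes the proof of Result 2.

### E. Large intensity limit.

We follow the dressed-state method of Ref. [12]. The part of $\mathcal L$ proportional to $\Omega$ is anti-Hermitian. By first order perturbation theory [19], the real parts of the eigenvalues of $\mathcal L$ converge to those of the remaining terms compressed to its eigenspaces, one for each Bohr frequency.

Choose the phases so that the matrix elements of $D$ are nonnegative. The dressed states are $|m,s\rangle=(|g,m\rangle+s|e,m\rangle)/\sqrt2$, with $s=\pm1$ and energies $s\Omega\sqrt{\pi_{mm}}/2$. Degenerate states have equal $|m|$. For integer $F$ the Zeeman term does not connect them, and so it drops out. The detuning adds only imaginary diagonal terms.

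Density matrix elements involving an uncoupled excited state are not fed by emission, and decay at rates at least $\Gamma/2$. Those between the dark state and a dressed state feed nothing, and decay at $\Gamma/4$. Both sets split off triangularly, as does the dark population.

Every other element $|m,s\rangle\langle m',s'|$ is damped at $\Gamma/2$. It feeds the elements with indices $m-q$ and $m'-q$, with coefficients of modulus

$$\tfrac14\Gamma\,(\pi_{m,m-q}\,\pi_{m',m'-q})^{1/2}.$$

At a given nonzero Bohr frequency, at most one choice of the final signs is allowed for each $q$. These coefficients then sum to at most $\Gamma/4$, and Gershgorin's theorem gives decay rates of at least $\Gamma/4$.

At zero frequency, $s'=s$ and $m'=\pm m$. The differences between the two values of $s$ are not fed, and decay at $\Gamma/2$. The sums with $m'=-m\ne m$ feed only themselves, and decay at

$$\tfrac12\Gamma\,(1-\pi_{mm}). \tag{21}$$

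The sums with $m'=m$ form a birth and death chain with generator $\frac12\Gamma(\pi-1)$. By the table, $\pi-1$ does not raise the degree of a polynomial in $m$. Its eigenvalues are therefore the coefficients of $m^k$ in

$$km^{k-1}(\pi_{m,m+1}-\pi_{m,m-1})+\tfrac12k(k-1)m^{k-2}(\pi_{m,m+1}+\pi_{m,m-1}).$$

The resulting decay rates are

$$\frac{\Gamma\,k(4F+3-k)}{2(2F+1)(2F+2)}\quad(F\rightarrow F+1),\qquad \frac{\Gamma\,k(k+1)}{4F(F+1)}\quad(F\rightarrow F). \tag{22}$$

In the first case $k=0,\dots,2F$. In the second, $m=0$ is absorbing, and each half of the chain has the odd polynomials $k=1,3,\dots,2F-1$ as eigenvectors.

In both cases the $k=1$ rate is at most $\Gamma/4$ and does not exceed any rate in Eq. (21). This proves Eq. (7).

For $F\rightarrow F+1$, the even modes among these are the populations with even $k$ and the symmetric combinations of the coherences in Eq. (21). The slowest is either $k=2$ or $m=1$. The smaller of their two rates is at most $\Gamma/4$, and gives Eq. (8).

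### F. Discussion.

For the closed $1\rightarrow0$ transition, Result 2 gives, at leading order, the tail computed numerically in Ref. [10]:

$$w(t)-w(\infty)\simeq\frac32\,\frac{r^2}{\gamma+r}\,e^{-(\gamma+r)t},\qquad r=\frac{6\Gamma\omega^2}{\Omega^2}.$$

This transition is exceptional, because its sink state makes it effectively open. The closed $1\rightarrow1$ transition also gives EIT, but has no Zeno mode. Its rate $\eta$ tends to $\Gamma/4$, the same limit as for the EIA transition $1\rightarrow2$.

The closed $2\rightarrow1$ transition of the $^{85}$Rb $D_2$ line does have a Zeno mode. However, its amplitude is at most of order $R\epsilon^4$, whereas the tail of Eq. (5) is of order $R$ when $\gamma\lesssim R$.

Losses bring the tail back. For the open $1\rightarrow1$ transition of the $^{87}$Rb $D_2$ line, $b=5/6$ gives $u=5/7$, $f=17/21$ and $r\simeq16\Gamma\omega^2/7\Omega^2$.

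The shortening of the EIA transients has a limit. For the cycling transitions $2\rightarrow3$, $3\rightarrow4$ and $4\rightarrow5$ of $^{87}$Rb, $^{85}$Rb and Cs, Eq. (8) exceeds $\gamma$ by $7\Gamma/30$, $13\Gamma/56$ and $17\Gamma/90$ respectively.

Several ingredients have earlier counterparts. A loss rate quadratic in the field underlies the narrowing described in Ref. [9]. The detuning independence of $R$ parallels that of the adiabatic response in Ref. [6]. The form of $p_Z$ is that of the stationary fluorescence of the four-level systems in Refs. [7,8]. The spectrum of Sec. III E is independent of the field, so it also belongs to the zero-field problem of Refs. [4,12]. The main additions here are the uniform two-sided law (3) and the classification of the observable tails in Result 2.

The constants in Eq. (3) have not been optimized. They are not claimed to be uniform as $F\to\infty$, as $b\to1$, or near an excluded geometry, and Eq. (3) does not imply strict monotonicity of $\eta$. The model describes one isolated transition and one velocity class. At large detuning both $p$ and $p_Z$ behave as $\Gamma\Omega^2/\Delta^2$, so a vapor also contains slow modes unrelated to the Zeno effect. Cold atoms or a collimated beam, with Rabi frequencies below the hyperfine splitting, would provide the most direct test.

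## IV. Conclusions.

The slowest relaxation rate of a driven degenerate two-level atom in a weak magnetic field has been determined, within constant factors, for all intensities and detunings. Zeno slowing requires two dark states, or one dark state together with losses. In all other cases the rate follows the optical pumping rate and saturates.

In the Hanle geometry the slow mode contributes to the absorption at leading order only if the transition is open, or is $1\rightarrow0$. Its rate and amplitude are then given by Eq. (5). The long transient thus reflects the slow leakage of atoms out of a dark state protected by the light, and the EIT character of a resonance is not sufficient to produce it.
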